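\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand\BC{\mathbb C}
\newcommand\BQ{\mathbb Q}
\newcommand\BZ{\mathbb Z}
\newcommand\CH{\mathcal H}
\newcommand\CO{\mathcal O}
\newcommand\fR{\mathfrak R}
\newcommand\fp{\mathfrak p}
\newcommand\bs{\mathbf s}
\newcommand\bt{\mathbf t}
\newcommand\bg{\mathbf g}
\newcommand\bz{\mathbf z}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Bad{Bad}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\rk{rk}
\title{Bad primes for all complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
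\begin{abstract}
We prove, without the classification, that the order of any irreducible
complex reflection group of rank $r$ is divisible by $r!$ times the connection
index of any of its root systems.

Brou\'e, Corran and Michel compared the quotient with the Schur elements of
spetsial groups. We extend their theorem to all irreducible groups, and find
exactly one family where the two sets of bad primes differ.

For spetsial groups we prove their conjecture on unipotent degrees, and we
replace their upper bound by an exact formula.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An irreducible Weyl group of rank $r$ and connection index $c$ has order
$r!\,c\,n_1\cdots n_r$, where the $n_i$ are the coefficients of the highest
root. The primes dividing $n_1\cdots n_r$ are also those which occur in the
denominators of unipotent degrees. The theory of Spetses \cite{BMM} leads one
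to ask how much of this holds for a complex reflection group $G$.

Following work of Nebe \cite{Ne}, Brou\'e, Corran and Michel \cite{BCM} defined
root systems $\fR$ over the ring of integers $\BZ_k$ of a number field, and
their connection index $c_\fR$. For $G$ well-generated and $\fR$ distinguished
they checked, case by case, that $r!\,c_\fR$ divides $|G|$. For $G$ spetsial
they considered the common denominator $\Bad_G$ of the unipotent degrees of the
principal series. They proved that it divides $|G|/(r!\,c_\fR)$ and has the
same prime divisors \cite[Theorem 8.5]{BCM}. They conjectured that $\Bad_G$ is
the common denominator of all unipotent degrees, which they verified for
primitive, cyclic and dihedral groups, and they asked whether it is a principal
ideal \cite[8.3, 8.4]{BCM}.

Since then, Kessar, Malle and Semeraro \cite[\S2]{KMS} have defined bad primes
for $\ell$-adic reflection groups by means of subgroups of maximal rank, and
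listed them using the classification. Recently Chavli, Chlouveraki, Pfeiffer
and Psaromiligkos \cite{CCPP} completed the proof that the Hecke algebras have
a canonical symmetrising form. So Schur elements, and with them $\Bad_G$
(Definition \ref{def:bad}), are now available for every $G$.

In the three theorems below, $G\subset\mathrm{GL}(V)$ is a finite irreducible
reflection group of rank $r\ge1$ over a number field $k\subset\BC$ stable under
complex conjugation.

\begin{theorem}\label{A}
For every $\BZ_k$-root system $\fR$ with group $G$, the ideal $r!\,c_\fR$
divides $|G|$. A prime $p$ does not divide $|G|/r!$ if and only if a Sylow
$p$-subgroup of $G$ permutes a basis of $V$.
\end{theorem}

The proof does not use the classification. It gives a product formula for
$|G|$ (Theorem \ref{product}).

\begin{theorem}\label{B}
Let $k$ be the field of definition of $G$ and let $\fR$ be a distinguished root
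system for $G$.
\begin{enumerate}
\item The ideal $\Bad_G$ is principal and divides $|G|/(r!\,c_\fR)$.
\item These two ideals have the same prime divisors, unless $G=G(2e,e,r)$ with
$e\ge3$ odd and $r\ge2$. In that case they have the same odd prime divisors,
and the primes above $2$ divide only the second.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{C}
If $G$ is spetsial, $\Bad_G$ is the common denominator of all unipotent
degrees; that is, Conjecture 8.3 of \cite{BCM} holds.

Let moreover $G=G(d,1,r)$ and $\eps=1$, or $G=G(d,d,r)$ and $\eps=0$. Let $v$
be a $p$-adic valuation with $v(p)=1$, and for $0\le i<d$ put
$\nu_i=\sum_{j=1}^i v(1-\zeta_d^j)$. Then
\begin{equation}\label{exact}
v(\Bad_G)=(\eps-1)v(d)+\max_\lambda\sum_{i=0}^{d-1}\lambda_i\nu_i,
\end{equation}
where $\lambda$ runs over the vectors of $\BZ^d$ with $\sum\lambda_i=-\eps$ and
$\sum\lambda_i^2\le 2r+\eps$. In particular, for fixed $d$,
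$$v(\Bad_G)=\sigma\sqrt{2r}+O(1),\qquad\text{where }
\sigma^2=\sum_i\bigl(\nu_i-v(d)/2\bigr)^2.$$
\end{theorem}

By comparison, the bound given by \cite[Theorem 8.5]{BCM} is $r\,v(d)+O(1)$.

Theorem \ref{A} is proved in Section \ref{sec:order} and Theorem \ref{C} in
Section \ref{sec:spets}. Theorem \ref{B} is proved in Sections
\ref{sec:spets}--\ref{sec:prim}, with the tools of Section \ref{sec:schur}.
Theorems \ref{B} and \ref{C} do use the classification, and we take from
\cite{BCM} the cases which are settled there.

\section{Connection index and the order of the group}\label{sec:order}

\subsection{Notation}
We write a reflection as $s(u)=u-\alpha^\vee(u)\alpha$, with $\alpha\in V$ and
$\alpha^\vee\in V^*$. Thus $\alpha^\vee(\alpha)=1-\det s$. For reflections
$s_1,\dots,s_j$, the Cartan determinant
$$\Delta(s_1,\dots,s_j):=\det\bigl(\alpha_a^\vee(\alpha_b)\bigr)_{1\le a,b\le j}$$
does not depend on the scaling of the $\alpha_a$.

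A root for $s$ is a pair of fractional multiples
$(\mathfrak a\alpha,\mathfrak a^{-1}\alpha^\vee)$. A \emph{root system} $\fR$
with group $G$ is a finite $G$-stable set of roots, with integral pairings,
whose reflections generate $G$ \cite[\S3]{BCM}. (We use $V^*$ in place of the
twisted dual.) It is \emph{distinguished} if it consists of one root for each
distinguished reflection. Let $Q\subset V$ and $Q^\vee\subset V^*$ be the
lattices spanned by $\fR$, and let $P$ be the dual of $Q^\vee$. The
\emph{connection index} is defined by $\bigwedge^rQ=c_\fR\bigwedge^rP$.

Locally, $c_\fR$ is generated by the determinant of the pairing between bases
of $Q^\vee$ and $Q$. Hence, for reflections $s_i$ attached to roots of $\fR$,
\begin{equation}\label{cdiv}
c_\fR\text{ divides }\Delta(s_1,\dots,s_r).
\end{equation}

\subsection{Chains of reflections}

\begin{definition}
A \emph{chain} is a sequence $s_1,\dots,s_r$ of reflections of $G$ such that
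$\alpha_1,\dots,\alpha_r$ is a basis of $V$ and, for each $j>1$, we have
$\alpha_j^\vee(\alpha_i)\neq0$ for some $i<j$. We set
$$V_j=\sum_{i\le j}k\alpha_i,\qquad G_j=\langle s_1,\dots,s_j\rangle,\qquad
\Delta_j=\Delta(s_1,\dots,s_j),$$
with $G_0=1$ and $\Delta_0=1$.
\end{definition}

Every generating set of reflections contains a chain. Indeed, if
$0\neq V_j\neq V$, some generator does not stabilise $V_j$, and it can serve
as $s_{j+1}$.

For a $G$-invariant positive definite Hermitian form, $\alpha_i^\vee$ is a
nonzero multiple of $(\,\cdot\mid\alpha_i)$. So $\Delta_j\ne0$, and $G_j$ acts
faithfully on $V_j$. An endomorphism $T$ of $V_j$ commuting with $G_j$
satisfies $T\alpha_i=t_i\alpha_i$ and $\alpha_i^\vee\circ T=t_i\alpha_i^\vee$
for some scalars $t_i$. The chain condition makes all the $t_i$ equal, so $T$
is a scalar.

\begin{theorem}\label{product}
For any chain, the numbers
$$\kappa_j:=\frac{[G_j:G_{j-1}]\,\Delta_{j-1}}{j\,\Delta_j}\qquad(1\le j\le r)$$
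belong to $\BZ_k$, and $|G|=r!\,\Delta_r\,\kappa_1\cdots\kappa_r\,[G:G_r]$.
\end{theorem}

The proof averages over the orbit of a fundamental weight. For Weyl groups this
is the classical computation underlying the Dynkin index.

\begin{proof}
The product telescopes, so only integrality is at issue. Replacing $(V,G)$ by
$(V_j,G_j)$, we may assume that $j=r$ and $G=G_r$.

Let $\CO$ be the completion of $\BZ_k$ at a prime $\fp$. Extend scalars to
$k_\fp$ and choose a $G$-stable $\CO$-lattice $L$. Scale $\alpha_i$ so that it
generates $L\cap k_\fp\alpha_i$. Since $(s_i-1)L\subset L$, we have
$\alpha_i^\vee(L)\subset\CO$. Thus all $\alpha_a^\vee(\alpha_b)$ lie in $\CO$,
and the lattices $\sum\CO\alpha_i$ and $\sum\CO\alpha_i^\vee$ are stable under
$G_r$.

Define a vector $\omega$ and a linear form $\omega^\vee$ by
$\alpha_i^\vee(\omega)=\omega^\vee(\alpha_i)=\delta_{ir}$. Both are fixed by
$G_{r-1}$, and Cramer's rule gives
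$\omega^\vee(\omega)=\Delta_{r-1}/\Delta_r$. The endomorphism
\begin{equation}\label{T}
T(u)=\sum_{g\in G_r/G_{r-1}}\omega^\vee(g^{-1}u)\,g\omega
\end{equation}
commutes with $G_r$, so it is a scalar. Its trace shows that this scalar is
$\kappa_r$. Let $\zeta=\det s_1$, of order $e$. Computing
$\alpha_1^\vee(T\alpha_1)$ we find
$$(1-\zeta)\kappa_r=\sum_{g\in G_r/G_{r-1}}
\omega^\vee(g^{-1}\alpha_1)\,\alpha_1^\vee(g\omega).$$
Both factors of each term lie in $\CO$, by the stability of the two lattices.
Replacing $g$ by $s_1g$ multiplies them by $\zeta^{-1}$ and $\zeta$
respectively. So the terms are constant on the orbits of $\langle s_1\rangle$.
If a nontrivial power of $s_1$ fixes the coset $gG_{r-1}$, then it fixes
$g\omega$, and $\alpha_1^\vee(g\omega)=0$. Hence only free orbits contribute,
and $(1-\zeta)\kappa_r\in e\CO$. Since $1-\zeta$ divides $e$, we get
$\kappa_r\in\CO$.
\end{proof}

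Choosing the chain among the reflections of $\fR$ and using \eqref{cdiv}, we
obtain the first assertion of Theorem \ref{A}.

\begin{example}
Along $A_1\subset\dots\subset A_4\subset D_5\subset E_6\subset E_7\subset E_8$
the $\kappa_j$ are $1,1,1,1,4,6,12,60$. Along
$A_1\subset A_2\subset H_3\subset H_4$ they are $1,1,10,60$ up to units.
\end{example}

\subsection{Permutation lattices}
The next result contains the second assertion of Theorem \ref{A}.

\begin{proposition}\label{perm}
Let $\CO$ be the completion of $\BZ_k$ at a prime $\fp$ above $p$, and let $L$
be a $G$-stable $\CO$-lattice in $k_\fp\otimes V$. The following are
equivalent.
\begin{itemize}
\item[(i)] $p$ does not divide $|G|/r!$.
\item[(ii)] $L$ is a direct summand of a permutation $\CO G$-module.
\item[(iii)] A Sylow $p$-subgroup of $G$ permutes a basis of $V$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (i). Choose a chain, scaled with respect to $L$ as above. By Theorem
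\ref{product}, $\Delta_r$, $\kappa_r$ and $[G:G_r]$ are units of $\CO$. Now $L$
lies between $\sum\CO\alpha_i$ and the dual of $\sum\CO\alpha_i^\vee$, and
these coincide because $\Delta_r$ is a unit. So $\omega\in L$ and
$\omega^\vee(L)\subset\CO$. We get $G$-morphisms $L\to\CO[G/G_{r-1}]\to L$,
given by $u\mapsto\sum_g\omega^\vee(g^{-1}u)\,gG_{r-1}$ and
$gG_{r-1}\mapsto g\omega$. By \eqref{T} their composite is the unit
$[G:G_r]\kappa_r$. This proves (ii).

Transitive permutation modules of a $p$-group are indecomposable over $\CO$.
So, by the Krull--Schmidt theorem, (ii) implies that the character of $V$
restricts to a permutation character of a Sylow $p$-subgroup, which is (iii).
Finally (iii) embeds that subgroup in $\mathfrak S_r$, whence (i).
\end{proof}

\begin{remark}
The values of $c_\fR$ found in \cite{BCM} for distinguished systems show that
$|G|/r!$ and $|G|/(r!\,c_\fR)$ have the same prime divisors unless $G$ is of
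type $A$. Outside that type, Proposition \ref{perm} therefore describes the bad
primes of \cite[8.1]{BCM} in terms of the reflection representation alone.
\end{remark}

\section{Schur elements}\label{sec:schur}

\subsection{Notation and known results}
From now on $k$ is the field of definition of $G$. Let $B$ be the braid group
of $G$ \cite{BMR}. The spetsial Hecke algebra $\CH$ is the quotient of
$\BZ[x^{\pm1}]B$ by the relations
$$(\bs-x)(1+\bs+\dots+\bs^{e_H-1})=0,$$
where $\bs$ is a braid reflection around a hyperplane $H$, whose fixator $G_H$
has order $e_H$. It is defined whether or not $G$ is spetsial. Let
$y^{|\mu(k)|}=x$, where $\mu(k)$ is the group of roots of unity of $k$. Put
$R=\BC[y^{\pm1}]$, and denote by $\CH_{y_0}$ the specialisation of $R\CH$ at
$y_0\in\BC^\times$. If $E$ affords the irreducible character $\chi$ of $G$, set
$$m_\chi:=\frac1{\chi(1)}\sum_H e_H\dim E^{G_H}.$$
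We use the following results.

\begin{itemize}
\item[(H1)] $\CH$ is free of rank $|G|$ and has a symmetrising form $\tau$
which becomes the usual form of $\BZ G$ at $x=1$. See \cite{CCPP} for the last
cases and for references to the others.

\item[(H2)] $k(y)\CH$ is split semisimple, and $y\mapsto1$ identifies its
irreducible characters with those of $G$ \cite[Theorem 5.2]{Ma99}. We have
$\tau=\sum\chi/S_\chi$, where the Schur elements $S_\chi\in\BZ_k[y^{\pm1}]$
satisfy $S_\chi(1)=|G|/\chi(1)$.

\item[(H3)] Let $\rho$ be a matrix representation affording $\chi$, and let
$(b)$, $(b^\vee)$ be dual bases of $\CH$. The elements
$S_\chi^{-1}\sum_b\rho_{ij}(b)b^\vee$ are matrix units for the simple factor
attached to $\chi$. Moreover $S_\chi(y_0)\ne0$ if and only if the block of
$\CH_{y_0}$ containing $\chi$ is semisimple, and then that block contains no
other character (\cite[Chapter 7]{GP}, \cite[Lemme 2.6]{MR}).

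\item[(H4)] A block of $\CH_{y_0}$ on which $\chi\mapsto m_\chi$ is constant is
semisimple. This follows from \cite[Theorems 2.19, 5.14, Corollary 5.18,
\S6]{GGOR}: the functor $\mathrm{KZ}$ makes the block a quotient of a block of
category $\CO$ with the same labels, and the latter is a highest weight
category in which labels with the same $m_\chi$ are incomparable.

\item[(H5)] If $\CH'$ is the algebra of a parabolic subgroup, then $\CH_{y_0}$
is projective over $\CH'_{y_0}$. Indeed, the quotient functors $\mathrm{KZ}$
intertwine the exact induction functor of \cite{BE} with
$\Hom_{\CH'_{y_0}}(\CH_{y_0},-)$, which is therefore exact
\cite[\S\S1--2]{Sh}.
\end{itemize}

Throughout, $p$ is a prime and $v$ is a real valuation of $\BC$ with $v(p)=1$.
Every prime of $\BZ_k$ arises from such a $v$. For $F\in R$, let $v(F)$ be the
least valuation of a coefficient of $F$. By Gauss's lemma this extends to a
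valuation of $\BC(y)$. Clearly $v(F)\le v(F(1))$ for $F\in R$. In particular
\begin{equation}\label{trivial}
v(S_\chi)\le v\bigl(|G|/\chi(1)\bigr).
\end{equation}

\begin{definition}\label{def:bad}
$\Bad_G$ is the ideal of $\BZ_k$ such that $v(\Bad_G)=\max_\chi v(S_\chi)$ for
all $v$.
\end{definition}

For spetsial $G$, the degrees of the principal series are the quotients of the
Poincar\'e polynomial by the $S_\chi$. So $\Bad_G$ is their common denominator,
the ideal studied in \cite[\S8]{BCM}.

\begin{remark}\label{anyform}
Any other symmetrising form of $R\CH$ with the same specialisation at $y=1$
differs from $\tau$ by a central unit. Its Schur elements therefore differ from
the $S_\chi$ by powers of $y$, and give the same valuations.
\end{remark}

\subsection{An upper bound}

\begin{proposition}\label{parabolic}
If $G'$ is an irreducible parabolic subgroup of $G$, then $\Bad_G$ divides
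$[G:G']\Bad_{G'}$.
\end{proposition}

\begin{proof}
The $R\CH'$-module $R\CH$ is finite free over $R$, and all its fibres are
projective by (H5). Hence it is projective.

Since $R$ is principal, a given $\chi$ is afforded by a matrix representation
over $R$. By (H3) there is then $u\in R\CH$ equal to $S_\chi$ times a primitive
idempotent attached to $\chi$. Right multiplication by $u$ is an endomorphism
of the projective module $R\CH$. Extend it by zero to a free $R\CH'$-module,
and let $t\in R\CH'$ be the sum of its diagonal entries (its Hattori--Stallings
trace).

For an irreducible character $\psi$ of $\CH'$, the value $\psi(t)$ is the trace
of $u$ on the module induced from $\psi$. Thus $\psi(t)=n_\psi S_\chi$, where
$n_\psi$ is the multiplicity of $\psi$ in $\chi$. Consequently
$$F:=\tau'(t)=S_\chi\sum_\psi n_\psi/S_\psi$$
lies in $R$. By (H2), $F(1)=[G:G']$. Therefore
$v(S_\chi)-v(\Bad_{G'})\le v(F)\le v([G:G'])$.
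\end{proof}

\subsection{Detecting bad primes}

\begin{proposition}\label{detect}
Assume that $v(\Bad_G)=0$.
\begin{enumerate}
\item The prime $p$ is unramified in $k$.
\item If a central element of $B$ acts in $\chi$ by a constant times $x^q$,
with $q\in\BQ$, then $v(q)\ge0$.
\item If $m_\chi=0$, the character $\chi$ of $G$ remains absolutely irreducible
modulo $p$.
\item The function $m_\chi$ is not constant on any $p$-block of $G$ of positive
defect.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be the discrete valuation ring of $v$ in $k(y)$. Each $\chi$ is
afforded by a matrix representation over $A$. By hypothesis the matrix units of
(H3) lie in $A\CH$. So these representations remain absolutely irreducible, and
their characters remain distinct, over the residue field of $A$.

If $m_\chi=0$, the representation of $G$ affording $\chi$ satisfies the
relations of $\CH$. This gives (3).

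Let $\varphi$ be an automorphism of $k(y)$ which fixes $x$, preserves $v$ and
is trivial on the residue field. Since $\CH$ is defined over $\BZ[x^{\pm1}]$,
the map $\varphi\circ\chi$ on $\CH$ is an irreducible character congruent to
$\chi$. So it equals $\chi$. Take first for $\varphi$ an element of the inertia
group of the abelian extension $k/\BQ$, acting trivially on $y$. Setting $y=1$,
we see that $\varphi$ fixes all character values of $G$, so $\varphi=1$. This
is (1). Next take $\varphi:y\mapsto\xi y$, where $\xi$ generates the $p$-part
of $\mu(k)$. It fixes $x^q=y^{q|\mu(k)|}$, which is (2).

For (4), let $b$ be a block of positive defect and let $\chi\in b$. Then
$v(S_\chi(1))>0=v(S_\chi)$. Factoring $S_\chi$ into linear factors, we find a
root $y_0$ with $v(y_0-1)>0$. Specialise $\CH$ at $y_0$ over the completed
valuation ring of the number field $k(y_0)$. Its reduction is the group algebra
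of $G$ over the residue field, and the block idempotents of the latter lift to
central idempotents. The specialisations of a character at $y_0$ and at $1$
have the same composition factors modulo $v$. Hence $b$ is a union of blocks of
$\CH_{y_0}$. If $m$ were constant on $b$, (H4) and (H3) would give
$S_\chi(y_0)\ne0$, a contradiction.
\end{proof}

\section{The spetsial groups}\label{sec:spets}

In type $A$ all unipotent degrees belong to the principal series, and both
$\Bad_G$ and $|G|/(r!\,c_\fR)$ are trivial. For the exceptional spetsial groups
$\BZ_k$ is principal, and Theorems \ref{B} and \ref{C} are proved in
\cite[\S8]{BCM}. So let $G=G(d,1,r)$ and $\eps=1$, or $G=G(d,d,r)$ and
$\eps=0$, with $d\ge2$. In view of \cite[Theorem 8.5]{BCM}, we have to prove
Theorem \ref{C} and to show that $\Bad_G$ is principal. Put $a=v(d)$.

\subsection{Symbols}
A \emph{symbol} is a family $X=(X_i)_{i\in\BZ/d}$ of finite sets of
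nonnegative integers, with $dm+\eps$ entries in total for some $m$. Its
\emph{rank} is the sum of its entries minus $d\binom m2+\eps m$. Let
$\gamma(X)$ be the order of its stabiliser under cyclic shifts of the rows; it
is $1$ if $\eps=1$. Put $A_t=\{i\mid t\in X_i\}$. For $A\subset\BZ/d$ put, up
to sign,
$$\delta(A)=\prod_{\{i,j\}\subset A,\ i\ne j}(\zeta_d^i-\zeta_d^j).$$

By \cite[3.8, 6.4]{Ma95} (see also \cite[\S8]{BCM}), every unipotent degree of
$G$ is attached to a symbol of rank $r$. It has the form $P_X(x)/f_X$, where
$v(P_X)=0$ for all $v$ and
\begin{equation}\label{fX}
f_X=\gamma(X)\,d^{\eps-1}\,\frac{\delta(\BZ/d)^m}{\prod_t\delta(A_t)}.
\end{equation}
The principal series corresponds to the symbols of rank $r$ with row lengths
$(m+\eps,m,\dots,m)$.

List the entries of $X$ as $t_0\le t_1\le\cdots$, and place $t_j$ in row $j$
modulo $d$. No entry occurs more than $d$ times, so this defines a symbol
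$X^*$. It has the same rank as $X$ and belongs to the principal series. Its
sets $A_t^*$ are \emph{intervals}, that is, sets of consecutive residues, and
$|A_t^*|=|A_t|$.

\begin{proposition}\label{family}
The quotient $f_{X^*}/f_X$ is an algebraic integer.
\end{proposition}

For $\eps=1$ this is close to the integrality properties of the fusion algebras
studied by Cuntz \cite{Cu} and Lacabanne \cite{La}. For $\eps=0$ the factor
$\gamma(X)$ requires a sharper estimate.

\begin{proof}
By \eqref{fX},
$$v(f_{X^*}/f_X)\ \ge\ -v(\gamma(X))+\sum_t v\bigl(\delta(A_t)/\delta(A_t^*)\bigr).$$
Each term of the sum is nonnegative by Lemma \ref{vdm}(2). This settles the
case $\eps=1$. Let $\eps=0$. If each $A_t$ is empty or equal to $\BZ/d$, then
$X=X^*$. Otherwise at least two of the $A_t$ are proper and nonempty, since $d$
divides $\sum|A_t|$. They are stable under the subgroup of order $\gamma(X)$.
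By Lemma \ref{vdm}(3), each of them contributes at least $v(\gamma(X))/2$.
\end{proof}

This proves the first assertion of Theorem \ref{C}, and even proves it
separately for each multiset of entries.

\subsection{The value of $\Bad_G$}

\begin{proof}[End of the proof of Theorem \ref{C}]
By Proposition \ref{family}, we must maximise $v(f_X)$ over the symbols $X=X^*$
of rank $r$. For such a symbol and $0\le i<d$, put
$$l_i=\#\{t\mid |A_t|>i\},\qquad\lambda_i=m-l_i.$$
Then $\sum\lambda_i=-\eps$. By Lemma \ref{vdm}(1) and \eqref{fX},
\begin{equation}\label{vf}
v(f_X)=v(\gamma(X))+(\eps-1)a+\sum_i\lambda_i\nu_i.
\end{equation}
The sum of the entries of $X$ is
\begin{equation}\label{rank}
\sum_i\ \sum_{t:\,|A_t|>i}t\ \ge\ \sum_i\binom{l_i}2
=d\binom m2+\eps m+\frac12\Bigl(\sum_i\lambda_i^2-\eps\Bigr).
\end{equation}
Hence $\sum\lambda_i^2\le2r+\eps$. A proper nonempty interval is stable under
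no nontrivial translation. So $\gamma(X)=1$, unless $\eps=0$ and all rows are
equal. In that last case $v(f_X)=0$, which is the value that
$\lambda=(-1,0,\dots,0,1)$ gives in \eqref{exact}. This proves the inequality
$\le$ in \eqref{exact}.

Conversely, let $\lambda$ achieve the maximum. Since the $\nu_i$ are
nondecreasing, we may assume that the $\lambda_i$ are nondecreasing. Take $m$
large, and let $X=X^*$ have as its multiset of entries the union of the sets
$\{0,\dots,m-\lambda_i-1\}$. Its vector is $\lambda$, and equality holds in
\eqref{rank}. So its rank is at most $r$. Increase one copy of the largest
entry until the rank is $r$. This does not increase
$v(\prod_t\delta(A_t))$, so by \eqref{fX} the new symbol $X'$ satisfies
$v(f_{X'})\ge(\eps-1)a+\sum\lambda_i\nu_i$. This proves \eqref{exact}.

Finally $\nu_i+\nu_{d-1-i}=a$. So the vector $\bar\nu=(\nu_i-a/2)_i$ has sum
$0$ and length $\sigma$, and
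$\sum\lambda_i\nu_i=\sum\lambda_i\bar\nu_i-\eps a/2$. The Cauchy--Schwarz
inequality gives the upper estimate $\sigma\sqrt{2r}+O(1)$. For the lower one,
suppose $\sigma\ne0$ and take the positive multiple of $\bar\nu$ of length
$\sqrt{2r}-2\sqrt d$. Rounding its coordinates gives an integral vector of sum
$-\eps$ at distance at most $2\sqrt d$ from it, and this vector is allowed in
\eqref{exact}.
\end{proof}

The $\nu_i$ depend only on $p$, not on $v$. They vanish if $a=0$, and otherwise
they are integral multiples of $v(1-\zeta_{p^a})$. So, when $k=\BQ(\zeta_d)$,
the ideal $\Bad_G$ is generated by a product of powers of the
$1-\zeta_{p^a}$, for $p$ dividing $d$. The only other case is $G(d,d,2)$. There
\eqref{exact} gives $a-2\nu_1$, so $\Bad_G$ is generated by
$d/(2-\zeta_d-\zeta_d^{-1})\in k$. Thus $\Bad_G$ is always principal.

\begin{example}
For $d=2$ we recover the values which follow from Lusztig's formulas: $2^j$ in
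type $B_r$, with $j$ maximal such that $j^2+j\le r$, and
$2^{\lfloor\sqrt r\rfloor-1}$ in type $D_r$. For $G(3,3,n^2)$ with $n\ge2$, the
maximum is attained at $\lambda=(-n,0,n)$. So $\Bad_G=(3^{n-1})$, whereas
$|G|/(r!\,c_\fR)=(3^{n^2-2})$.
\end{example}

\section{The groups $G(de,e,r)$ which are not well-generated}\label{sec:deer}

Let $G=G(de,e,r)$ with $d,e,r\ge2$. Put $n=de$ and $\zeta=\zeta_n$, so that
$k=\BQ(\zeta)$ and $|G|/r!=n^r/e$.

The standard generators of $G(n,n,r)$ are distinguished reflections of $G$.
Their Cartan determinant is $(1-\zeta)(1-\zeta^{-1})$ \cite[\S6]{BCM}. By
\eqref{cdiv},
\begin{equation}\label{quot}
v\bigl(|G|/(r!\,c_\fR)\bigr)\ \ge\ r\,v(n)-v(e)-2v(1-\zeta).
\end{equation}
Now $2v(1-\zeta)\le v(d)$. Indeed, the left side vanishes unless $n$ is a power
of $p$, and then $e\,v(1-\zeta)=v(1-\zeta_d)$. So the prime divisors of
$|G|/(r!\,c_\fR)$ are exactly those of $n$.

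\subsection{The Schur elements}
Consider the Ariki--Koike algebra of $G(n,1,r)$ with parameters $x$ and
$(Q_t)_{t\in\BZ/n}$, where $Q_t=\zeta^tx^{1/e}$ if $d\mid t$, and $Q_t=\zeta^t$
otherwise. Then $R\CH$ is its subalgebra of index $e$ generated by $T_0^e$,
$T_0^{-1}T_1T_0$ and $T_1,\dots,T_{r-1}$ (\cite{Ar}, \cite{Ch}). This includes
the case where $r=2$ and $e$ is even, because $\CH$ gives the same parameters
to the two classes of non-diagonal reflections. By Remark \ref{anyform} we may
use the restriction of the form of the Ariki--Koike algebra.

By Clifford theory the Schur elements are then the
$S_\chi=(\gamma/e)\,s_{\boldsymbol\lambda}$. Here
$\boldsymbol\lambda=(\lambda^t)_{t\in\BZ/n}$ is a multipartition of $r$, and
$\gamma$ is the order of its stabiliser $\Gamma$ in the group $d\BZ/n\BZ$ of
shifts. By the formula of Chlouveraki and Jacon \cite[\S3]{CJ}, up to sign and
a power of $x$,
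$$s_{\boldsymbol\lambda}=\prod_s\prod_{(i,j)\in\lambda^s}
\Bigl(\frac{x^{h^{ss}_{ij}}-1}{x-1}
\prod_{t\ne s}\bigl(x^{h^{st}_{ij}}Q_sQ_t^{-1}-1\bigr)\Bigr),$$
where $h^{st}_{ij}=\lambda^s_i-i+(\lambda^t)'_j-j+1$.

All these factors have valuation $0$, except that a factor indexed by $t\ne s$
which does not depend on $y$ has valuation $v(\zeta^{s-t}-1)$. As at the end of
Section \ref{sec:spets}, it follows that $\Bad_G$ is principal.

\subsection{The upper bound}
Fix a node of $\lambda^s$. The sum of the $v(\zeta^{s-t}-1)$ over all $t\ne s$
is $v(n)$. But the factor indexed by $t$ does depend on $y$ in the following
two disjoint cases.
\begin{itemize}
\item Exactly one of $s,t$ is divisible by $d$, so that the exponent of $x$ is
not an integer. These $t$ include a coset $t_0+d\BZ/n\BZ$. Its terms add up to
$v(1-\zeta_d^{s-t_0})\ge v(1-\zeta)$.
\item $t-s\in\Gamma\setminus\{0\}$, so that the exponent of $x$ is a hook
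length of $\lambda^s$. These terms add up to $v(\gamma)$.
\end{itemize}
Summing over the $r$ nodes gives
$$v(S_\chi)\le v(\gamma)-v(e)+r\bigl(v(n)-v(1-\zeta)-v(\gamma)\bigr).$$
Since $r\ge2$, this is at most the right side of \eqref{quot}. Theorem
\ref{B}(1) follows.

\subsection{The prime divisors}
Take $\lambda^0=(r-1)$, $\lambda^1=(1)$ and the other partitions empty. Then
$\gamma=1$. The last node of $\lambda^0$ contributes $v(e)$, the node of
$\lambda^1$ contributes $v(n)-v(1-\zeta_d)$, and the other nodes contribute
nothing. Thus
$$v(S_\chi)=v(e)+v\bigl(d/(1-\zeta_d)\bigr).$$
This is positive whenever $p\mid n$, unless $p=d=2$ and $e$ is odd.

In that remaining case, for any $\boldsymbol\lambda$, a constant factor has
$s\equiv t\pmod 2$. Then $\zeta^{s-t}$ has odd order, so the factor has
valuation $0$. Since $\gamma$ and $e$ are odd, $v(S_\chi)=0$ for all $\chi$.
This proves Theorem \ref{B}(2) for $G$.

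\section{The primitive groups which are not spetsial}\label{sec:prim}

These are the groups $G_i$ for
$$i\in\{5,7,9,10,11,12,13,15,16,\dots,22,31\},$$
where subscripts now refer to the Shephard--Todd list. For all of them $\BZ_k$
is principal and $c_\fR=\BZ_k$ \cite[\S9 and Appendix B]{BCM}. Moreover
$|G|/r!$ and $|G|$ have the same prime divisors. So we must show that $\Bad_G$
divides $|G|/r!$, and that $v(\Bad_G)>0$ whenever $p$ divides $|G|$. We denote
by $Z$ the centre of $G$. The facts that we use on the structure of these
groups are in \cite{LT}.

\subsection{The upper bound}\label{upper}
The group $G_{31}$ has a parabolic subgroup $\mathfrak S_4$. The groups of rank
two have a parabolic subgroup $\mathfrak S_2$, except for the five in the table
below. So Proposition \ref{parabolic} settles all cases but these five.

Each of them is generated by two reflections $s,t$, and $B$ is presented by the
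braid relation of length $\ell$ between $\bs$ and $\bt$.
$$\begin{array}{c|ccccc}
&G_5&G_{10}&G_{18}&G_{16}&G_{20}\\ \hline
\text{orders of }s,t&3,3&3,4&3,5&5,5&3,3\\
\ell&4&4&4&3&5\\
G/Z&\mathfrak A_4&\mathfrak S_4&\mathfrak A_5&\mathfrak A_5&\mathfrak A_5
\end{array}$$
If $\ell=4$, put $(\bg_1,\bg_2)=(\bs,\bt)$ and $j=2$. If $\ell$ is odd, put
$(\bg_1,\bg_2)=((\bs\bt)^{(\ell-1)/2},\bs)$ and $j=\ell$. Let
$\bg=\bg_1\bg_2$. Then $\bz=\bg^2=(\bs\bt)^j$ is central, and $\bg_1,\bg_2$
generate $B$. In $G/Z$, the element $\bg$ has order $2$, and $\bg_1,\bg_2$ are
nontrivial. When $G/Z=\mathfrak A_5$, their orders are $3$ and $5$, in some
order. Taking determinants, we see that $\bz$ acts in $\chi$ by a root of unity
times $x^{j\mu_\chi}$, where
$$\mu_\chi=(\dim E^s+\dim E^t)/\chi(1).$$

By \eqref{trivial}, the next lemma is all that remains to be proved.

\begin{lemma}
For these five groups, $v(S_\chi)\le v(|G|/2)$ when $\chi(1)$ is odd.
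\end{lemma}

\begin{proof}
\emph{Choice of a second character.} The element $-1$ lies in $[G,G]$, so it
has determinant $1$ in $\chi$. It therefore acts trivially. As
$Z\cap[G,G]=\{\pm1\}$, the character $\chi$ is the product of a linear
character $\eta$ and a character of $G/Z$. We may take the latter to be $1$, or
the character $\theta$ of a faithful representation by rotations of
$\mathbb R^3$, or the character $\theta_5$ of degree $5$ of $\mathfrak A_5$.

We have $\mu_\eta\in\BZ$ and $\mu_{\eta\theta_5}\in\{2/5,3/5,4/5\}$. In
$\eta\theta$, each generator has the eigenvalue $1$ at most once, and exactly
once if it has order $3$. So $\mu_{\eta\theta}\in\{1/3,2/3\}$, except for
$G_{16}$. For that group $\mu_{\eta\theta}\in\{0,2/3\}$, and the value $2/3$
occurs for at least one of the two choices of $\theta$. In all cases there is
thus a character $\psi$ such that
$$\mu_\psi\ne\mu_\chi\quad\text{and}\quad
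\{\chi,\psi\}=\{\eta\theta,\eta\theta'\}\text{ with }\theta'\in\{1,\theta_5\}.$$

\emph{A rank computation.} Let $E_\chi,E_\psi$ be $R$-free $R\CH$-modules
affording $\chi,\psi$. Let $B$ act on $M=\Hom_R(E_\chi,E_\psi)$, of rank $N$.
At $y=1$ the character of $M$ is $\theta\theta'$. The ranks of $\bg_1-1$,
$\bg_2-1$, $\bg-1$ are then $2,2,2$ if $\theta'=1$. If $\theta'=\theta_5$, the
traces of $\bg_1,\bg_2,\bg$ are $0,0,-1$, so the ranks are $10$ and $12$ in
some order, and $8$. In both cases $\bg$ has trace $-1$ and the three ranks add
up to $2N$.

After replacing $y$ by a root of $y$, we may assume that $\bz$ acts on $M$ by
$y^{2q}$, where $q$ is a nonzero integer divisible by $\ell$. Let $2^i$ be the
largest power of $2$ dividing $q$. Let $y_0$ be any root of $y^{2^i}+1$, and
compare the ranks at $y_0$ with those at $1$.
\begin{itemize}
\item The map $y^{-q}\bg$ is an involution, so its trace is constantly $-1$. At
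$y_0$, the element $\bg$ thus acts as an involution of trace $+1$. So the rank
of $\bg-1$ drops by one.
\item Over $\BC(y)$, the elements $\bs$ and $\bt$ are diagonalisable on $M$.
Their eigenvalues are ratios of parameters, and such a ratio is $1$ at $y=1$
only if it is identically $1$. So $\bs-1$ and $\bt-1$ have their generic rank
at $y=1$, and no larger rank at $y_0$.
\item If $\ell$ is odd, $y^{-q(\ell-1)/\ell}\bg_1$ has finite order and
$y_0^{q(\ell-1)/\ell}=1$. So the rank of $\bg_1-1$ is unchanged.
\end{itemize}

\emph{Conclusion.} On the specialisation $M_0$ of $M$ at $y_0$, the three ranks
add up to less than $2N$. Scott's inequality \cite[Theorem 1]{Sc} states that
$$\rk(\bg_1-1)+\rk(\bg_2-1)+\rk(\bg_1\bg_2-1)\ \ge\
2N-\dim M_0^B-\dim(M_0^*)^B.$$
So there is a nonzero morphism, in one direction or the other, between the
specialisations of $E_\chi$ and $E_\psi$. By (H3), $S_\chi(y_0)=0$. Hence
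$S_\chi=(y^{2^i}+1)F$ for a Laurent polynomial $F$, and
$v(S_\chi)=v(F)\le v(F(1))\le v(|G|/2)$.
\end{proof}

\subsection{The prime divisors}
Proposition \ref{detect}(1) deals with the primes ramified in $k$. By the list
of fields in \cite[Appendix B]{BCM}, the following cases are left.
$$\begin{array}{c|l}
p=2&G_5,\ G_{16},\ G_{18},\ G_{20}\\
p=3&G_9,\ G_{12},\ G_{13},\ G_{16},\ G_{17},\ G_{22},\ G_{31}\\
p=5&G_{31}
\end{array}$$

\subsubsection*{The case of $G_5$, $p=2$}
The character of $V\otimes\det$ has degree $2$ and $m_\chi=0$. The group has a
normal Sylow $2$-subgroup with abelian quotient, so this character is reducible
modulo $2$. Apply Proposition \ref{detect}(3).

\subsubsection*{The case of $G_{16}$, $G_{18}$, $G_{20}$, $p=2$}
Let $\theta_4$ be the character of degree $4$ of $\mathfrak A_5$. In it, an
element of order $3$ has eigenvalues $1,1,\zeta_3,\zeta_3^2$, and an element of
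order $5$ has the four primitive fifth roots of unity as eigenvalues. Let
$\chi=\eta\theta_4$, where $\eta=\det$ for $G_{16}$ and $G_{20}$, and
$\eta(s)=\zeta_3$, $\eta(t)=1$ for $G_{18}$. In the notation of \ref{upper},
$j\mu_\chi$ is $3/2$ for $G_{16}$, $1/2$ for $G_{18}$ and $5/2$ for $G_{20}$.
Apply Proposition \ref{detect}(2).

\smallskip
In each of the other cases we exhibit a $p$-block of positive defect on which
$m$ is constant, and we apply Proposition \ref{detect}(4).

\subsubsection*{The case of $G_{12}$, $G_{13}$, $G_{22}$, $p=3$}
Every involution of $G/Z=\mathfrak S_4$ or $\mathfrak A_5$ lies in a
four-group, and lifts to $\mathrm{GL}_2(\BC)$ of two distinct involutions of a
four-group anticommute. So each reflection $s$ of order $2$ is conjugate to
$-s$. Hence $\chi(s)=0$ whenever $\chi(-1)=-\chi(1)$. All reflections of these
three groups have order $2$, so $m$ is constant on the $3$-block of $V$.

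\subsubsection*{The case of $G_{16}$, $G_{17}$, $p=3$}
Here $G=Z\cdot\mathrm{SL}_2(5)$, with $|Z|=10$ or $20$. The faithful characters
of $\mathrm{SL}_2(5)$ of degrees $2,2,4$ form a $3$-block. Extend them by a
fixed character of $Z$ which has $2$-power order and is nontrivial on $-1$.
This gives a $3$-block of $G$. In its three representations a reflection of
order $5$ acts as an element of order $5$ of $\mathrm{SL}_2(5)$, hence without
the eigenvalue $1$. Reflections of order $2$ have trace $0$, as above. So $m$
is constant on this block.

\subsubsection*{The case of $G_9$, $p=3$}
The generators $s,t$, of orders $2$ and $4$, map to a transposition and a
$4$-cycle of $G/Z=\mathfrak S_4$. Their hyperplanes have $12$ and $6$
conjugates, so $m_\chi=24(\dim E^s+\dim E^t)/\chi(1)$. Let $\eta$ be the linear
character with $\eta(s)=1$ and $\eta(t)=-1$. The principal $3$-block of
$\mathfrak S_4$ consists of the characters of degree at most $2$. Since
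$|Z|=8$, their products with $\eta$ form a $3$-block of $G$. All three have
$m_\chi=24$.

\subsubsection*{The case of $G_{31}$, $p=3,5$}
This group has a normal subgroup $D\subset\mathrm{SL}(V)$ of order $64$,
generated by the scalar $\zeta_4$ and the tensor products of two Pauli
matrices. The group $D/\{\pm1\}$ is elementary abelian, and the character of
$V$ vanishes on the non-scalar elements of $D$. So $V\otimes V$ restricts to a
sum of $16$ distinct linear characters of $D$ of order $2$. Six of them occur
in $\bigwedge^2V$. They form a $G$-orbit $\Omega$, since $\bigwedge^2V$ is
irreducible.

The six corresponding lines are mutually orthogonal for the nondegenerate
$D$-invariant form $w\wedge w'$. So none of them is isotropic. A reflection of
$G$ has order $2$ and multiplies the form by $-1$, hence it stabilises none of
these lines.

The irreducible characters of $G$ lying over $\Omega$ are induced from the
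stabiliser of one line. They therefore vanish on all reflections, and $m$ is
constant on them. They form a union of $p$-blocks, because $D$ is a normal
$p'$-subgroup. The block of $\bigwedge^2V$ is one of these, and it has positive
defect since $15$ divides $|G|/6=7680$.

\smallskip
This completes the proof of Theorem \ref{B}.

\appendix
\section{On products of differences of roots of unity}

We keep the notation $d$, $a=v(d)$, $\nu_i$ and $\delta$ of Theorem \ref{C} and
Section \ref{sec:spets}.

\begin{lemma}\label{vdm}
Let $A\subset\BZ/d$ have $n$ elements and let $I$ be an interval with $n$
elements.
\begin{enumerate}
\item $v(\delta(I))=\nu_0+\dots+\nu_{n-1}$.
\item $v(\delta(A))\ge v(\delta(I))$.
\item If $0<n<d$ and $A$ is stable under the subgroup of order $p^b$, then
$v(\delta(A))\ge v(\delta(I))+b/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate. For $j\ne0$ in $\BZ/d$, the valuation of $1-\zeta_d^j$
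is $1/(p^{h-1}(p-1))$ if $j$ has order $p^h$, and is $0$ if its order is not a
power of $p$. So we may assume $a\ge1$. For $1\le h\le a$, let $C_h$ be the
subgroup of order $p^h$. Put $w_h=p^{-h}$ for $h<a$, and
$w_a=1/(p^{a-1}(p-1))\ge p^{-a}$. Then $v(1-\zeta_d^j)$ is the sum of the $w_h$
for which $j\in C_h$. Hence
$$v(\delta(A))=\sum_h w_hN_h(A),\qquad N_h(A)=\sum_Y\binom{|A\cap Y|}2,$$
where $Y$ runs over the cosets of $C_h$. The numbers $n_Y=|I\cap Y|$ differ by
at most $1$. By convexity $N_h(A)\ge N_h(I)$, which gives (2).

For (3), let $h\le b$. As $A$ is a union of cosets of $C_h$,
$$N_h(A)-N_h(I)=\frac12\sum_Y n_Y(p^h-n_Y).$$
The interval $I$ is not such a union, so some term is nonzero. Since $p^h$
divides $n=\sum n_Y$, at least two terms are nonzero. Each of them is at least
$p^h-1$. So $w_h(N_h(A)-N_h(I))\ge1-p^{-h}\ge1/2$, and summing over $h\le b$
gives (3).
\end{proof}

\end{document}
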